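\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,esint}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Heat}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Generic discreteness of the maximal stratum]
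{A short proof of the generic discreteness\\ of the maximal stratum in the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo and Figalli proved that the maximal stratum of the singular set of a
Baire-generic solution of the Stefan problem is discrete in space-time. We give
a short proof of their theorem, in every dimension.

Starting from the known cubic expansion at points of this stratum, the argument
needs only one decay estimate for differences of solutions, a Runge
approximation on a time slice, and the area formula.
\end{abstract}

\maketitle

\section{Introduction}

The one-phase Stefan problem models a block of ice melting in a bath of water.
Let $\Omega\subset\R^n$ be a bounded smooth domain and set
$Q\coloneqq\Omega\times(0,T)$. Following Duvaut \cite{Duv73}, one takes as unknown
the time integral $u$ of the temperature, which solves
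\begin{equation}\label{eq:stefan}
\begin{cases}
(\Delta-\partial_t)u=\chi_{\{u>0\}}&\text{in }Q,\\
u\ge0\text{ and }\partial_tu\ge0&\text{in }Q,\\
\partial_tu>0&\text{in }\{u>0\},
\end{cases}
\end{equation}
together with
\begin{equation}\label{eq:initial}
u(\cdot,0)\equiv0\qquad\text{in }\Omega.
\end{equation}
We call $\{u=0\}$ the \emph{ice}. We denote by $\sS$ the space of solutions of
\eqref{eq:stefan}--\eqref{eq:initial} that are continuous in $\overline Q$, with
the topology of uniform convergence.

By Caffarelli's theorem \cite{Caf77}, the free boundary is smooth away from a
relatively closed singular set $\Sigma(u)\subset Q$. At a point
$(x_0,t_0)\in\Sigma(u)$, the rescalings $r^{-2}u(x_0+rx,t_0+r^2t)$ converge to a
nonnegative quadratic form in $x$ \cite{Bla06,LM15}, and $\Sigma_m(u)$ denotes the
set of points where this form has an $m$-dimensional kernel. The \emph{maximal
stratum} $\Sigma_{n-1}(u)$ consists of the points with blow-up
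$\frac12(x\cdot\nu)^2$, $\nu\in\bS^{n-1}$. These are the points where two melting
fronts collide.

Figalli, Ros-Oton and Serra \cite{FRS24} proved that $\Sigma(u)$ has parabolic
dimension at most $n-1$, which is sharp because two fronts can collide along a
hypersurface. They also found a cubic expansion at most points of the maximal
stratum, and Colombo \cite{Col25} extended it to all of them. Both papers estimate
the size of the set of singular times, and a recent preprint of Long \cite{Lon26}
shows that this set has dimension zero for every $n$.

These results hold for every solution. For generic solutions one expects more, as
in the elliptic obstacle problem \cite{FRS20} and in mean curvature flow
\cite{DHS26}. The purpose of this note is to give a short proof of the following
theorem of Colombo and Figalli \cite[Theorem~1.1]{CF26}.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $\Omega\subset\R^n$ be a bounded smooth domain. There is a
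residual set $\cG\subset\sS$ such that, for every $u\in\cG$, the maximal stratum
$\Sigma_{n-1}(u)$ has finitely many points in each compact subset of $Q$. In
particular, it is discrete in space-time.
\end{theorem}

The union of the other strata is countably parabolically $(n-2)$-rectifiable for
every solution \cite[Section~6]{Col25}. Hence, as observed in \cite{CF26}, the
theorem has the following consequence.

\begin{corollary}
Let $n\ge2$ and $u\in\cG$. Then $\Sigma(u)$ is countably parabolically
$(n-2)$-rectifiable, and so has parabolic dimension at most $n-2$.
\end{corollary}

\subsection{Strategy of the proof}
The proof in \cite{CF26} subdivides $\Sigma_{n-1}$ according to the Hessian of the
gap between the two fronts. It then removes the degenerate pieces one at a time,
along monotone one-parameter families. With a single parameter, one has to show that a
degenerate point moves faster than any power of the perturbation. This is done
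by means of $C^\infty$ expansions, a cubic expansion for the linearized problem,
an improvement of flatness with nonlinear Ans\"atze, and the \L ojasiewicz
inequality.

We use $2n$ parameters instead, and then first-order information is enough. A
collision is described by its position and its normal, that is, by a point
$\zeta=(z,\nu)$ of the $2n$-dimensional manifold
\[
M\coloneqq\R^{n+1}\times\bS^{n-1}.
\]
Call a function \emph{negligible} at $z$ if it is $O(r^{5/2})$ in the backward
parabolic cylinder of radius $r$ at $z$. The argument has three parts.

\smallskip
\noindent\emph{A decay estimate.} If two solutions $u,v$ share a collision, then
$u-v$ is $O(r^3)$ there, hence negligible. A blow-up argument turns this into
\[
|u-v|\le C\,r^{5/2}\,\|u-v\|_{L^\infty}\qquad\text{at scale }r.
\]
This bound is linear in $u-v$, so it passes to difference quotients. Two nearby
collisions can be made to coincide by a rigid motion. Therefore, if the solution
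varies with velocity $\varphi$ and a collision moves with velocity
$\sigma\in T_\zeta M$, then
\begin{equation}\label{eq:intro}
\varphi+X_\sigma u\quad\text{is negligible at }z,
\end{equation}
where $X_\sigma$ is the infinitesimal rigid motion associated with $\sigma$. In
particular, a collision that is not isolated is \emph{degenerate}, in the sense
that $X_\sigma u$ is negligible for some $\sigma\ne0$.

\smallskip
\noindent\emph{Transversality.} Near a collision, solutions of the linearized
problem resemble caloric functions on two half-spaces that vanish on the common
boundary. Those of degree at most two form a space of dimension $2n$. By Runge
approximation we find a $2n$-dimensional space of boundary perturbations in which
no nonzero element produces a negligible $\varphi$.

\smallskip
\noindent\emph{The area formula.} For these perturbations, \eqref{eq:intro} shows
that the parameter is locally a Lipschitz function of the collision, and that its
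differential is singular at degenerate collisions. Since parameter and collision both have
dimension $2n$, almost no parameter produces a degenerate collision.

\smallskip
Apart from classical results, the proof relies only on the cubic expansion of
\cite{Col25}, recalled in Theorem~\ref{thm:cubic}. This is a statement about a
single solution, and it is also the starting point of \cite{CF26}. We use no
result of \cite{CF26}, and neither the $C^\infty$ expansion of \cite{FRS24} nor the
splitting of the solution into two branches. On the other hand, we do not recover
the additional estimates obtained in \cite{CF26} along the way, such as the
cleaning of infinite order.

Several ideas are borrowed. The plan of linearizing with respect to the boundary
data, working modulo rigid motions, and obtaining transversality by Runge
approximation is due to \cite{CF26}. The duality proof of Runge's theorem is
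classical; see \cite{Jon75} for the heat equation. The blow-up argument is modeled
on Simon's proof of the Schauder estimates \cite{Sim97}. The last step is a
Lipschitz form of the Sard--Smale scheme \cite{Sma65,Whi91}; for its use with
singular objects, through growth estimates and a countable decomposition, see
\cite{LW25}. The new ingredients here are the decay estimate and the reduction to
\eqref{eq:intro}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls the known results that we use.
Section~\ref{sec:decay} contains the decay estimate and its consequence
\eqref{eq:intro}. Section~\ref{sec:linear} deals with the linearized problem, and
Section~\ref{sec:transversal} with transversality. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof}.

\section{Preliminary results}\label{sec:prelim}

We write $\Heat\coloneqq\Delta-\partial_t$ and $x=(x',x_n)$, and we set
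$s_\pm\coloneqq\max\{\pm s,0\}$. Distances in $\R^{n+1}$ and in $M$ are Euclidean.
For $z=(x_0,t_0)$, let
\[
\sC_r(z)\coloneqq B_r(x_0)\times(t_0-r^2,t_0],\qquad
\|w\|_{z,r}\coloneqq\sup_{\sC_r(z)}|w|,
\]
where $z$ is omitted if it is the origin. A function $w$ is \emph{negligible at
$z$} if $\|w\|_{z,r}=O(r^{5/2})$ as $r\to0$.

\subsection{Classical estimates}
Every continuous function on $\partial\Omega\times[0,T]$ that is nondecreasing in
$t$ and vanishes at $t=0$ is the lateral datum of exactly one $u\in\sS$; see
\cite[Chapter~1]{Fri82}. (The last line of \eqref{eq:stefan} follows from the
others and from \eqref{eq:initial}, by the strong maximum principle for
$\partial_tu$.) If $u,v\in\sS$, then $|u-v|$ is subcaloric, and so
\begin{equation}\label{eq:contraction}
\max_{\overline\Omega\times[0,s]}|u-v|=\max_{\partial\Omega\times[0,s]}|u-v|
\qquad\forall\,s\in(0,T].
\end{equation}
In particular $\sS$ is a complete metric space.

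Let $\sS^*$ be the set of solutions whose lateral datum $b$ is smooth and satisfies
$\partial_tb>0$ on $\partial\Omega\times[0,T]$. Mollifying a datum and adding
$\eps t$, we see from \eqref{eq:contraction} that $\sS^*$ is dense in $\sS$. A
solution in $\sS^*$ is positive near $\partial\Omega\times(0,T)$, and is therefore
smooth up to this part of the boundary.

The derivatives $D^2u$ and $\partial_tu$ of a solution are locally bounded, and
$\partial_tu\le C|\log r|^{-\eps}$ at parabolic distance $r$ from the free boundary.
On compact subsets of $Q$, the constants are uniform among uniformly bounded solutions; see
\cite{Caf77,CaF79} and \cite[Section~3]{FRS24}. Together with interior estimates
for the heat equation, this shows that $\sS\subset C^1(Q)$ and that
\begin{equation}\label{eq:C1}
u_k\to u\ \text{ in }\sS\qquad\Longrightarrow\qquad u_k\to u\ \text{ in }C^1_{\rm loc}(Q).
\end{equation}
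Note that $\partial_tu=0$ on the ice in $Q$.

\subsection{The cubic expansion at the maximal stratum}
The following statement is \cite[Lemma~4.2 and Theorem~4.3]{Col25}, applied on
finitely many cylinders that cover $K$. The first inequality and the form of the
cubic term go back to \cite[Lemmas~8.4 and~9.2]{FRS24}.\footnote{The statement is
local, so the case $n=1$ follows from the case $n=2$ by adding a dummy variable.}

\begin{theorem}\label{thm:cubic}
Let $u$ be a bounded solution of \eqref{eq:stefan} and let $K\subset Q$ be compact.
There are $C,c,\beta,r_0>0$ with the following property. Each point of
$\Sigma_{n-1}(u)\cap K$ can be moved to the origin so that, after a rotation in
space,
\[
\fint_{\sC_r}\partial_tu\ge cr,\qquad
\bigl\|u-\tfrac12x_n^2-(x_n)_+q^+-(x_n)_-q^-\bigr\|_r\le Cr^{3+\beta}
\qquad\forall\,r\in(0,r_0).
\]
Here
$q^\pm=\frac16a^\pm x_n^2+(a^\pm-\tr B^\pm)\,t-\frac12x'\cdot B^\pm x'$, for some
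numbers $a^\pm$ and symmetric matrices $B^\pm$ with $B^++B^-\ge0$.
\end{theorem}

The constants above depend on $u$. To compare different solutions, we sort the
points of the maximal stratum into countably many closed classes.

\begin{definition}\label{def:collision}
Let $j\ge1$ be an integer, let $\zeta=(z,\nu)\in M$, and let $u$ solve
\eqref{eq:stefan} in $\sC_{1/j}(z)$. Choose orthonormal coordinates centered at $z$
with $e_n=\nu$. We say that $\zeta$ is a \emph{$j$-collision} of $u$ if there are
parabolically $2$-homogeneous polynomials $q^\pm$, with $\|q^\pm\|_1\le j$, such
that
\begin{gather}
\bigl\|u-\tfrac12x_n^2-(x_n)_+q^+-(x_n)_-q^-\bigr\|_r\le j\,r^{3+1/j}
\qquad\forall\,r\in(0,1/j],\label{eq:expansion}\\
q^++q^-\le t/j\qquad\text{on }\{x_n=0,\ t\le0\}.\label{eq:corner}
\end{gather}
\end{definition}

A $j$-collision is also a $j'$-collision for every $j'\ge j$. We set
\[
M_j\coloneqq\{(z,\nu)\in Q\times\bS^{n-1}:\dist(z,\partial Q)\ge2/j\}.
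\]
These sets are compact and increasing, and
$\overline{\sC_{1/j}(z)}\subset Q$ whenever $(z,\nu)\in M_j$.

\begin{lemma}\label{lem:classes}
\textup{(a)} Given $u\in\sS$ and a compact set $K\subset Q$, there is $j$ such that
for every $z\in\Sigma_{n-1}(u)\cap K$ some $(z,\nu)\in M_j$ is a $j$-collision of
$u$.

\textup{(b)} For each $j$, the set of pairs $(u,\zeta)\in\sS\times M_j$ such that
$\zeta$ is a $j$-collision of $u$ is closed.
\end{lemma}

\begin{proof}
(a) The expansion in Theorem~\ref{thm:cubic}, at one fixed radius, bounds $q^\pm$
uniformly on $\Sigma_{n-1}(u)\cap K$. It also gives, for a dimensional constant
$c_n>0$,
\[
c\le\frac1r\fint_{\sC_r}\partial_tu
=\frac1{r^3}\fint_{B_r}\bigl(u(x,0)-u(x,-r^2)\bigr)\,dx
\longrightarrow c_n\,\partial_t(q^++q^-)\qquad\text{as }r\to0.
\]
Since $B^++B^-\ge0$, it follows that $q^++q^-\le ct/c_n$ on $\{x_n=0,\ t\le0\}$.
Thus any sufficiently large $j$ works.

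(b) The polynomials $q^\pm$ range in a compact set, and
\eqref{eq:expansion}--\eqref{eq:corner} are preserved under uniform limits.
\end{proof}

\section{A decay estimate for differences of solutions}\label{sec:decay}

Let $u,v$ solve \eqref{eq:stefan} in a cylinder. A bounded continuous function $w$
on this cylinder is \emph{admissible for $(u,v)$} if
\begin{equation}\label{eq:admissible}
\begin{cases}
\Heat w\ge0&\text{in }\{u>0\},\\ w\le0&\text{on }\{u=0\},
\end{cases}
\qquad\text{and}\qquad
\begin{cases}
\Heat w\le0&\text{in }\{v>0\},\\ w\ge0&\text{on }\{v=0\}.
\end{cases}
\end{equation}
We have two examples in mind. Any positive multiple of $u-v$ is admissible for
$(u,v)$. A function that is caloric in $\{u>0\}$ and vanishes on $\{u=0\}$ is
admissible for $(u,u)$.

If $w$ is admissible, then $w_+$ is subcaloric in the open set
$\{w>0\}\subset\{u>0\}$, and hence everywhere. The same holds for $w_-$, so $|w|$ is
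subcaloric.

\begin{proposition}\label{prop:decay}
For each $j$ there is a constant $C_j$, depending only on $n$ and $j$, with the
following property. Let $(z,\nu)$ be a $j$-collision of both $u$ and $v$, let
$r\le1/j$, and let $w$ be admissible for $(u,v)$ in $\sC_r(z)$. If $w$ is negligible
at $z$, then
\[
\|w\|_{z,\rho}\le C_j\Bigl(\frac\rho r\Bigr)^{5/2}\|w\|_{z,r}
\qquad\forall\,\rho\in(0,r].
\]
\end{proposition}

The proof rests on the next lemma. It says that, although the ice is thin near a
collision, it imposes a Dirichlet condition on the whole limiting hyperplane.

\begin{lemma}\label{lem:compactness}
Let $(0,e_n)$ be a $j$-collision of $u_k$ and of $v_k$, let $w_k$ be admissible for
$(u_k,v_k)$, and let $r_k\to0$. Let $J$ be either $(-\infty,0)$ or $(-1,0)$. Suppose
that, on each compact subset of $\R^n\times J$, the functions
\[
W_k(x,t)\coloneqq w_k(r_kx,r_k^2t)
\]
are defined and uniformly bounded for large $k$. Then a subsequence converges
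locally uniformly in $\R^n\times J$ to a continuous function that is caloric in
$\{x_n\ne0\}$ and vanishes on $\{x_n=0\}$.
\end{lemma}

\begin{proof}
Set $U_k(x,t)\coloneqq r_k^{-2}u_k(r_kx,r_k^2t)$. Along a subsequence, the
polynomials of Definition~\ref{def:collision} converge to some $q^\pm$ satisfying
\eqref{eq:corner}, and \eqref{eq:expansion} gives
\begin{equation}\label{eq:second blowup}
\frac{U_k-\frac12x_n^2}{r_k}\longrightarrow p\coloneqq(x_n)_+q^++(x_n)_-q^-
\qquad\text{locally uniformly in }\{t\le0\}.
\end{equation}
We may assume the analogous convergence for $v_k$. Both rescaled solutions are then
eventually positive near any compact subset of $\{x_n\ne0\}$, so $W_k$ is caloric
there. By interior estimates, a further subsequence converges locally uniformly in
$\{x_n\ne0\}$ to a caloric function.

It remains to show that $W_k(z_k)\to0$ whenever $z_k\to z_0=(x_0',0,t_0)$ with
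$t_0\in J$. Since $-w_k$ is admissible for $(v_k,u_k)$, it suffices to prove that
$\limsup_kW_k(z_k)\le0$. We do so with a barrier built from $U_k$ itself.

By \eqref{eq:corner} we can choose $\ell\in\R$ with $q^+(z_0)<\ell<-q^-(z_0)$. Then
there are $\kappa>0$ and a closed Euclidean ball $B\subset\R^n\times J$, with center
$z_0$ and radius $\delta\le1$, in which
\[
\ell x_n-p=(x_n)_+(\ell-q^+)+(x_n)_-(-\ell-q^-)\ge\kappa|x_n|.
\]
Set $y_k\coloneqq x_n+r_k\ell$ and
\[
\Phi_k\coloneqq\frac{n+1}{\kappa\delta}\cdot\frac{\frac12y_k^2-U_k}{r_k}
+\frac{|x'-x_0'|^2+(t-t_0)^2-ny_k^2}{\delta^2}.
\]
In $B\cap\{U_k>0\}$ the first term is caloric, so
$\Heat\Phi_k=-2\delta^{-2}(1+t-t_0)\le0$. On $B\cap\{U_k=0\}$ we have
\[
\Phi_k\ge\Bigl(\frac{n+1}{2\kappa\delta r_k}-\frac n{\delta^2}\Bigr)y_k^2\ge0
\qquad\text{for large }k.
\]
By \eqref{eq:second blowup}, $\Phi_k$ converges uniformly in $B$ to a continuous
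function $\Phi$ with $\Phi(z_0)=0$. Since $|x_n|\le\delta$ in $B$,
\[
\Phi(z)\ge\frac{n+1}{\delta}|x_n|+\frac{|z-z_0|^2-(n+1)x_n^2}{\delta^2}
\ge\frac{|z-z_0|^2}{\delta^2},
\]
so that $\Phi\ge1$ on $\partial B$.

Let $A$ be a bound for $|W_k|$ in $B$, and let
$\eta_k\coloneqq\max_B|\Phi_k-\Phi|$. Then $W_k\le A(\Phi_k+\eta_k)$ on
$\partial B$ and, by \eqref{eq:admissible}, on $B\cap\{U_k=0\}$. The maximum
principle in $B\cap\{U_k>0\}$ extends this inequality to all of $B$. Therefore
$\limsup_kW_k(z_k)\le A\Phi(z_0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
We may assume that $(z,\nu)=(0,e_n)$. If the statement fails, there are
$u_k,v_k,w_k,r_k$ satisfying the hypotheses and such that
\[
S_k\coloneqq\sup_{0<\rho\le r_k}\rho^{-5/2}\|w_k\|_\rho>k\,r_k^{-5/2}\|w_k\|_{r_k}.
\]
The supremum is finite because $w_k$ is negligible. Choose $\rho_k\le r_k$ with
$\|w_k\|_{\rho_k}\ge\frac12S_k\rho_k^{5/2}$. Since
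$\|w_k\|_{\rho_k}\le\|w_k\|_{r_k}$, we have $(\rho_k/r_k)^{5/2}\le2/k$. The functions
\[
W_k(x,t)\coloneqq\frac{w_k(\rho_kx,\rho_k^2t)}{S_k\rho_k^{5/2}}
\]
satisfy
\[
\|W_k\|_1\ge\tfrac12,\qquad\|W_k\|_R\le R^{5/2}\quad\forall\,R\in(0,r_k/\rho_k].
\]

By Lemma~\ref{lem:compactness}, a subsequence converges in $\{t<0\}$ to a function
$W$ that is caloric in $\{x_n\ne0\}$ and vanishes on $\{x_n=0\}$. Restrict $W$ to
either half-space and reflect it oddly. The result is caloric in
$\R^n\times(-\infty,0)$, and is bounded by $R^{5/2}$ in $B_R\times(-R^2,0)$ for
\emph{every} $R>0$. Letting $R\to\infty$, Liouville's theorem shows that it is a
polynomial of parabolic degree at most two. Letting $R\to0$, we see that this
polynomial is zero.

Hence $W\equiv0$, and $W_k\to0$ in $L^1(\sC_2)$ by dominated convergence. Since
$|W_k|$ is subcaloric, $\|W_k\|_1\le C\|W_k\|_{L^1(\sC_2)}\to0$. This contradicts
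$\|W_k\|_1\ge\frac12$.
\end{proof}

We now derive \eqref{eq:intro}. A tangent vector to $M$ at $\zeta=((x_0,t_0),\nu)$
is a triple $\sigma=(\xi,\tau,\omega)\in\R^n\times\R\times\nu^\perp$. We associate
with it the vector field
\begin{equation}\label{eq:X}
X_\sigma\coloneqq\xi\cdot\nabla+\tau\,\partial_t
+\bigl(\nu\cdot(x-x_0)\bigr)\,\omega\cdot\nabla
-\bigl(\omega\cdot(x-x_0)\bigr)\,\nu\cdot\nabla .
\end{equation}

\begin{corollary}\label{cor:tangent}
Let $u_k,v_k\to u$ in $\sS$. Let $\zeta_k,\zeta_k'\in M_j$ be $j$-collisions of $u_k$
and of $v_k$, respectively, both converging to $\zeta=(z,\nu)$. Suppose that, for
some $\delta_k\to0^+$,
\[
\frac{v_k-u_k}{\delta_k}\to\varphi\quad\text{locally uniformly in }Q,
\qquad\frac{\zeta_k'-\zeta_k}{\delta_k}\to\sigma\in T_\zeta M.
\]
Then $\varphi+X_\sigma u$ is negligible at $z$.
\end{corollary}

\begin{proof}
Write $\zeta_k=(z_k,\nu_k)$ and $\zeta_k'=(z_k',\nu_k')$. Let $R_k$ be the rotation
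in the plane spanned by $\nu_k,\nu_k'$ that sends $\nu_k$ to $\nu_k'$, with
$R_k=\mathrm{Id}$ if $\nu_k=\nu_k'$. Let $T_k$ be the rigid motion defined by
$T_k(z_k+(x,t))\coloneqq z_k'+(R_kx,t)$. Since
$(R_k-\mathrm{Id})/\delta_k\to\omega\otimes\nu-\nu\otimes\omega$, the maps
$(T_k-\mathrm{Id})/\delta_k$ converge locally uniformly to the vector field
$X_\sigma$. Hence, by \eqref{eq:C1},
\[
w_k\coloneqq\frac{v_k\circ T_k-u_k}{\delta_k}
=\frac{v_k-u_k}{\delta_k}+\frac{v_k\circ T_k-v_k}{\delta_k}
\longrightarrow\varphi+X_\sigma u
\]
locally uniformly in $Q$.

The functions $v_k\circ T_k$ and $u_k$ solve \eqref{eq:stefan} in $\sC_{1/j}(z_k)$,
and $\zeta_k$ is a $j$-collision of both. Thus $w_k$ is admissible for this pair,
and \eqref{eq:expansion} shows that it is negligible at $z_k$ for each fixed $k$.
Proposition~\ref{prop:decay} gives
\[
\|w_k\|_{z_k,\rho}\le C_j(j\rho)^{5/2}\|w_k\|_{z_k,1/j}\qquad\forall\,\rho\in(0,1/j],
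\]
and we conclude by letting $k\to\infty$.
\end{proof}

\section{The linearized problem}\label{sec:linear}

In this section $u\in\sS^*$, and we perturb its lateral datum by functions in
\[
\cX\coloneqq C_c^\infty\bigl(\partial\Omega\times(0,T)\bigr).
\]
It is convenient to add the exterior of $\Omega$ to the water, so we introduce the
open set
\[
D\coloneqq\bigl(\R^n\times(0,T)\bigr)\setminus\{z\in\overline Q:u(z)=0\}.
\]
For $g\in\cX$ and $F\in C_c^\infty(D)$, we consider the problem
\begin{equation}\label{eq:linear}
\begin{cases}
-\Heat\varphi=F&\text{in }Q\cap\{u>0\},\\
\varphi=0&\text{on }\{u=0\},\\
\varphi=g&\text{on }\partial\Omega\times(0,T).
\end{cases}
\end{equation}
By \eqref{eq:initial}, the second line includes the initial condition.

\subsection{Existence and differentiability}
No regularity of the free boundary is needed here, because the temperature
$\partial_tu$ is a barrier at all of its points.

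\begin{lemma}\label{lem:existence}
Problem \eqref{eq:linear} has a unique solution
$P_u(g,F)\in C(\overline\Omega\times[0,T))$, which is linear in $(g,F)$. The function
$\varphi_u[g]\coloneqq P_u(g,0)$ satisfies
\begin{equation}\label{eq:temperature bound}
|\varphi_u[g]|\le\Lambda\,\partial_tu\qquad\text{in }Q,
\end{equation}
where $\Lambda$ depends only on $T$, on an upper bound for $|\partial_tg|$, and on a
positive lower bound for $\partial_tu$ on $\partial\Omega\times(0,T)$.
\end{lemma}

\begin{proof}
Uniqueness, and hence linearity, follows from the maximum principle. Choose $t_1>0$
such that $g$ and $F$ vanish for $t\le t_1$, and set $\varphi\coloneqq0$ for
$t\le t_1$. Let $L\coloneqq\|\partial_tg\|_\infty+\|F\|_\infty$. The function
$\partial_tu$ is continuous and positive on the compact set
$\supp g\cup(\overline Q\cap\supp F)$, so we can choose $\Lambda$ such that
$\Lambda\partial_tu>LT$ there. For $t\ge t_1$, define
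\[
m\coloneqq\min\{L(t-t_1),\ \Lambda\,\partial_tu\}.
\]
Both functions in the minimum are supercaloric in $\{u>0\}$, and $m=L(t-t_1)$ near
the supports of $g$ and $F$. Therefore $-\Heat m\ge|F|$ in $Q\cap\{u>0\}$ and
$m\ge|g|$ on the lateral boundary.

Perron's method (see for instance \cite[Chapter~8]{Wat12}) now gives a solution of
$-\Heat\varphi=F$ in $Q\cap\{u>0\}\cap\{t>t_1\}$ with $|\varphi|\le m$. It attains the value
zero on the ice and at $t=t_1$, because $m$ is continuous and vanishes there. It
attains the value $g$ on the lateral boundary, because near this boundary the
domain is a smooth cylinder.
\end{proof}

The next lemma says that the solution is a $C^1$ function of the boundary data
along finite-dimensional families.

\begin{lemma}\label{lem:differentiability}
Let $u\in\sS^*$ have lateral datum $b$, and let $G\subset\cX$ be a
finite-dimensional subspace. For $g\in G$ in a small neighborhood of the origin,
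let $u_g\in\sS^*$ be the solution with lateral datum $b+g$. Then the following hold,
with locally uniform convergence in $Q$.

\textup{(a)} If $g_k\to g$ and $f_k\to f$ in $G$, then
$\varphi_{u_{g_k}}[f_k]\to\varphi_{u_g}[f]$.

\textup{(b)} If $g_k,g_k'\to g$ and $(g_k'-g_k)/\delta_k\to f$, with $\delta_k>0$,
then $(u_{g_k'}-u_{g_k})/\delta_k\to\varphi_{u_g}[f]$.
\end{lemma}

\begin{proof}
(a) By linearity we may take $f_k=f$. Choose $t_1>0$ such that all elements of $G$
vanish for $t\le t_1$. By \eqref{eq:contraction}, all the solutions $u_g$ coincide
up to time $t_1$. At later times, their ice therefore lies in the fixed compact set
$I\coloneqq\{u(\cdot,t_1)=0\}\subset\Omega$.

Let $v,\tilde v$ be two solutions of the family. The difference
$\varphi_v[f]-\varphi_{\tilde v}[f]$ is caloric where both are positive, and it
vanishes on the lateral boundary and for $t\le t_1$. On the ice of $v$,
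\eqref{eq:temperature bound} bounds its absolute value by
$\Lambda\partial_t\tilde v=\Lambda|\partial_t\tilde v-\partial_tv|$, and the same bound holds
on the ice of $\tilde v$. So, for every $T'\in(t_1,T)$, the maximum principle gives
\[
\max_{\overline\Omega\times[0,T']}\bigl|\varphi_v[f]-\varphi_{\tilde v}[f]\bigr|
\le\Lambda\max_{I\times[t_1,T']}|\partial_tv-\partial_t\tilde v|.
\]
We conclude by \eqref{eq:contraction} and \eqref{eq:C1}.

(b) The function $u_{g'}-u_g-\varphi_{u_g}[g'-g]$ is supercaloric in $\{u_g>0\}$,
nonnegative on $\{u_g=0\}$, and zero on the lateral boundary. Hence it is
nonnegative. Exchanging $g$ and $g'$, we obtain
\[
\varphi_{u_g}[g'-g]\le u_{g'}-u_g\le\varphi_{u_{g'}}[g'-g],
\]
and the claim follows from (a).
\end{proof}

\subsection{Runge approximation}
We only need to prescribe a solution of the linearized problem on one time slice.
This requires no topological assumption.

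\begin{proposition}\label{prop:runge}
Let $u\in\sS^*$ and $s\in(0,T)$, and set $O\coloneqq\{x\in\Omega:u(x,s)>0\}$. For
every $f\in C_c(O)$ and $\eps>0$ there is $g\in\cX$, supported in $\{t<s\}$, such that
\[
\bigl|\varphi_u[g](\cdot,s)-f\bigr|\le\eps\qquad\text{in }\Omega.
\]
\end{proposition}

\begin{proof}
For $g$ supported in $\{t<s\}$, the function $\varphi_u[g](\cdot,s)$ belongs to
$C_0(O)$. By the Hahn--Banach theorem, it suffices to show that a finite signed
measure $\mu$ on $O$ that annihilates all these functions is zero. Set
$D_s\coloneqq D\cap\{t<s\}$ and
\[
\psi(F)\coloneqq\int_OP_u(0,F)(x,s)\,d\mu(x),\qquad F\in C_c^\infty(D_s).
\]
The maximum principle gives, for every $F\in C_c^\infty(D)$,
\begin{equation}\label{eq:source bound}
|P_u(0,F)(\cdot,s)|\le\int_0^s\|F(\cdot,t)\|_{L^\infty(\Omega)}\,dt.
\end{equation}
Hence $\psi$ is a distribution on $D_s$ that vanishes outside
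$\overline\Omega\times(0,s)$.

\smallskip\noindent\textbf{Step 1.} We show that $\psi=0$.

Let $\eta\in C_c^\infty(D_s)$, and let $g$ be its restriction to the lateral
boundary. By uniqueness in Lemma~\ref{lem:existence}, we have
$\eta=\varphi_u[g]-P_u(0,\Heat\eta)$ in $Q$. Since $\eta(\cdot,s)=0$ and $\mu$
annihilates $\varphi_u[g](\cdot,s)$, we obtain $\psi(\Heat\eta)=0$. Thus $\psi$
solves the backward heat equation in $D_s$. In particular, it is a smooth function
that is real analytic in $x$.

Fix $t\in(0,s)$ and a connected component $U$ of $\{x:(x,t)\in D\}$. If $U$ were
contained in $\overline\Omega$, it would be contained in $\Omega$. Then $u(\cdot,t)$
would be positive in $U$ and zero on $\partial U$, which is impossible because
$\Delta u=1+\partial_tu>0$ in $U$. So $U$ meets the exterior of $\Omega$, where
$\psi(\cdot,t)=0$. By analyticity, $\psi(\cdot,t)=0$ in $U$.

\smallskip\noindent\textbf{Step 2.} We deduce that $\mu=0$.

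Given $f\in C_c^\infty(O)$, choose $\eta\in C_c^\infty(D\cap Q)$ with
$\eta(\cdot,s)=f$. Then $\eta=P_u(0,F)$ with $F\coloneqq-\Heat\eta$. Let
$\chi_\delta(t)\in[0,1]$ be a smooth function that equals $1$ for $t\le s-2\delta$
and $0$ for $t\ge s-\delta$. Since $\psi(\chi_\delta F)=0$, estimate
\eqref{eq:source bound} gives
\[
\Bigl|\int_Of\,d\mu\Bigr|
=\Bigl|\int_OP_u\bigl(0,(1-\chi_\delta)F\bigr)(x,s)\,d\mu(x)\Bigr|
\le2\delta\,\|F\|_\infty\,|\mu|(O).
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Transversal perturbations}\label{sec:transversal}

Let $u\in\sS^*$, let $(z,\nu)\in M_j$, and let $G\subset\cX$ be a finite-dimensional
subspace. We say that $G$ is \emph{$j$-transversal for $u$ at $z$} if there are radii
$0<\rho<r\le1/j$ such that
\begin{equation}\label{eq:transversal}
\|\varphi_u[g]\|_{z,\rho}>C_j\Bigl(\frac\rho r\Bigr)^{5/2}\|\varphi_u[g]\|_{z,r}
\qquad\forall\,g\in G\setminus\{0\},
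\end{equation}
where $C_j$ is the constant of Proposition~\ref{prop:decay}.

This definition has two useful features. First, if $(z,\nu)$ is a $j$-collision of
$u$, then Proposition~\ref{prop:decay}, applied with $v=u$, shows that
\begin{equation}\label{eq:not negligible}
\text{if $g\in G$ and $\varphi_u[g]$ is negligible at $z$, then $g=0$.}
\end{equation}
Second, \eqref{eq:transversal} is a strict inequality on the compact unit sphere of
$G$. By Lemma~\ref{lem:differentiability}(a), it persists when $z$ moves slightly
and $u$ varies slightly within a finite-dimensional family.

\begin{proposition}\label{prop:transversal}
Let $u\in\sS^*$, and let $(z,\nu)\in M_j$ be a $j$-collision of $u$. Then there is a
subspace $G\subset\cX$ of dimension $2n$ that is $j$-transversal for $u$ at $z$.
\end{proposition}

\begin{proof}
We use coordinates in which $(z,\nu)=(0,e_n)$. We first write down $2n$ model
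solutions on two half-spaces, and then reproduce them at small scales.

\smallskip\noindent\textbf{Step 1.}
Let $\Gamma(x,t)\coloneqq(t+2)^{-n/2}\exp\bigl(-\frac{|x|^2}{4(t+2)}\bigr)$. Let $E$
be the $2n$-dimensional space of functions on $\R^n\times[-1,0]$ of the form
\[
h=x_n\Bigl(\frac{\alpha^\pm}{t+2}+\frac{\gamma^\pm\cdot x'}{(t+2)^2}\Bigr)\Gamma
\quad\text{in }\{\pm x_n\ge0\},\qquad\alpha^\pm\in\R,\quad\gamma^\pm\in\R^{n-1},
\]
with the norm $|h|_E\coloneqq\sup|h(\cdot,-1)|$. On each half-space, $h$ is a linear
combination of $\partial_n\Gamma$ and $\partial_i\partial_n\Gamma$, $i<n$. So $h$ is
caloric in $\{x_n\ne0\}$, vanishes on $\{x_n=0\}$, and tends to zero as
$|x|\to\infty$.

Evaluating $h$ at $x_n=\pm\theta/2$ and at a suitable $x'$ with $|x'|\le\theta/2$, we
find a dimensional constant $c>0$ such that
\begin{equation}\label{eq:model}
\sup_{B_\theta}|h(\cdot,-\theta^2/2)|\ge c\,\theta^2|h|_E
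\qquad\forall\,h\in E,\ \theta\in(0,1).
\end{equation}
We fix $\theta$ so small that $c\,\theta^2>4C_j\theta^{5/2}$.

\smallskip\noindent\textbf{Step 2.}
For each $k\ge2$, choose a cutoff $\eta_k\in C_c(\R^n\setminus\{x_n=0\})$ such that
$|(1-\eta_k)h(\cdot,-1)|\le|h|_E/k$ for all $h\in E$. By \eqref{eq:expansion}, we can
then choose $r_k\le1/(jk)$ so small that $r_kx\in\Omega$ and $u(r_kx,-r_k^2)>0$ for all
$x\in\supp\eta_k$.

We apply Proposition~\ref{prop:runge} at time $-r_k^2$ to the functions
$\eta_k(x/r_k)\,h(x/r_k,-1)$, with $h$ in a basis of $E$. This gives a linear map
$E\ni h\mapsto g_k^h\in\cX$, with $g_k^h$ supported before time $-r_k^2$, such that
the functions
\[
W_k^h(x,t)\coloneqq\varphi_u[g_k^h](r_kx,r_k^2t)
\]
satisfy
\begin{equation}\label{eq:initial approx}
\bigl|W_k^h(\cdot,-1)-h(\cdot,-1)\bigr|\le\frac2k\,|h|_E\qquad\text{in }r_k^{-1}\Omega.
\end{equation}
At later times the lateral data vanish, so the maximum principle gives
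\begin{equation}\label{eq:upper}
|W_k^h|\le2|h|_E\qquad\text{in }r_k^{-1}\Omega\times[-1,0].
\end{equation}

\smallskip\noindent\textbf{Step 3.}
We apply Lemma~\ref{lem:compactness} to each element of a basis of $E$. Along a
subsequence, and for every $h\in E$, the functions $W_k^h$ converge locally
uniformly in $\R^n\times(-1,0)$ to a bounded function $W^h$ that is caloric in
$\{x_n\ne0\}$ and vanishes on $\{x_n=0\}$. We claim that $W^h=h$.

Let $\overline{B_\delta(x_0)}\subset\{x_n\ne0\}$. For large $k$, the function
$W_k^h-h$ is caloric in $B_\delta(x_0)\times(-1,0)$. By
\eqref{eq:initial approx}, \eqref{eq:upper} and the maximum principle, in this
cylinder
\[
|W_k^h-h|\le\Bigl(\frac2k+3\,\frac{|x-x_0|^2+2n(t+1)}{\delta^2}\Bigr)|h|_E .
\]
Hence $(W^h-h)(x_0,t)\to0$ as $t\downarrow-1$. After an odd reflection from either
half-space, $W^h-h$ is therefore a bounded solution of the heat equation in
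$\R^n\times(-1,0)$ with zero initial data. This proves the claim.

By linearity, the convergence $W_k^h\to h$ is uniform with respect to $|h|_E\le1$.
Thus, for some large $k$ and all $h\ne0$, \eqref{eq:model} and \eqref{eq:upper} give
\[
\|W_k^h\|_\theta\ge\frac c2\,\theta^2|h|_E>2C_j\theta^{5/2}|h|_E
\ge C_j\theta^{5/2}\|W_k^h\|_1 .
\]
In particular $h\mapsto g_k^h$ is injective, and its image $G$ satisfies
\eqref{eq:transversal} with $r=r_k$ and $\rho=\theta r_k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Recall the vector fields $X_\sigma$ from \eqref{eq:X}. Let $\cZ_j$ be the set of
pairs $(u,\zeta)\in\sS\times M_j$ such that $\zeta=(z,\nu)$ is a $j$-collision of $u$
and, for some unit vector $\sigma\in T_\zeta M$,
\begin{equation}\label{eq:degenerate}
\|X_\sigma u\|_{z,r}\le j\,r^{5/2}\qquad\forall\,r\in(0,1/j].
\end{equation}
By Lemma~\ref{lem:classes}(b) and \eqref{eq:C1}, the set $\cZ_j$ is closed. Since
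$M_j$ is compact, the projection $\cB_j$ of $\cZ_j$ onto $\sS$ is closed as well. We
define
\[
\cG\coloneqq\sS\setminus\bigcup_{j\ge1}\cB_j .
\]
In Step~1 we show that the solutions in $\cG$ have the required property. In
Steps~2--4 we show that each $\cB_j$ has empty interior, so that $\cG$ is residual.

\smallskip\noindent\textbf{Step 1.}
Let $u\in\sS$, and suppose that $\Sigma_{n-1}(u)$ has infinitely many points in some
compact subset of $Q$. By Lemma~\ref{lem:classes}, for some $j$ there are
$j$-collisions $\zeta_k\ne\zeta$ of $u$ in $M_j$ with $\zeta_k\to\zeta=(z,\nu)$. Along a
subsequence, $(\zeta_k-\zeta)/|\zeta_k-\zeta|$ converges to a unit vector
$\sigma\in T_\zeta M$. Corollary~\ref{cor:tangent}, applied with $u_k=v_k=u$, shows
that $X_\sigma u$ is negligible at $z$. Hence $(u,\zeta)\in\cZ_{j'}$ for all large
$j'$, and $u\notin\cG$.

\smallskip\noindent\textbf{Step 2.}
Fix $j$. Since $\sS^*$ is dense, it suffices to approximate a given
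$u\in\sS^*\cap\cB_j$ by solutions outside $\cB_j$. Let $b$ be the lateral datum of
$u$.

The set $\{\zeta:(u,\zeta)\in\cZ_j\}$ is compact. By
Proposition~\ref{prop:transversal} and the openness of transversality, it is covered
by the relative interiors of finitely many compact sets $N_1,\dots,N_m\subset M_j$
with the following property: for each $i$, some $2n$-dimensional space
$G_i\subset\cX$ is $j$-transversal for $u$ at every $z$ with $(z,\nu)\in N_i$.

For $a=(g_1,\dots,g_m)\in G_1\times\dots\times G_m$, let $u_a$ be the solution with
lateral datum $b+g_1+\dots+g_m$. If $\eps>0$ is small enough, then for all
$|a|\le\eps$:
\begin{itemize}
\item $u_a\in\sS^*$, and Lemma~\ref{lem:differentiability} applies with
$G=G_1+\dots+G_m$;
\item $G_i$ is $j$-transversal for $u_a$ at every $z$ with $(z,\nu)\in N_i$, again by
openness;
\item every $\zeta$ with $(u_a,\zeta)\in\cZ_j$ belongs to some $N_i$, because $\cZ_j$
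is closed.
\end{itemize}
It is now enough to prove that each of the compact sets
\[
A_i\coloneqq\{a:|a|\le\eps,\ (u_a,\zeta)\in\cZ_j\text{ for some }\zeta\in N_i\}
\]
has Lebesgue measure zero. Indeed, in that case $u_a\notin\cB_j$ for arbitrarily
small values of $a$.

By Fubini's theorem, we may freeze all components of $a$ except $g\coloneqq g_i$. We
then write $u_g$ for $u_a$, and we must show that the compact set
\[
Z\coloneqq\{(g,\zeta)\in G_i\times N_i:|a|\le\eps,\ (u_g,\zeta)\in\cZ_j\}
\]
projects onto a null subset of $G_i$.

\smallskip\noindent\textbf{Step 3.}
We claim that there is $L>0$ such that
\begin{equation}\label{eq:lipschitz}
|g'-g|\le L\,|\zeta'-\zeta|
\end{equation}
whenever $(g,\zeta),(g',\zeta')\in Z$ are at distance at most $1/L$.

Otherwise there are sequences $(g_k,\zeta_k)$ and $(g_k',\zeta_k')$ in $Z$, converging
to the same point $(g,\zeta)\in Z$, such that
\[
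\delta_k\coloneqq|g_k'-g_k|>k\,|\zeta_k'-\zeta_k|.
\]
We may assume that $(g_k'-g_k)/\delta_k\to f\in G_i\setminus\{0\}$. By
Lemma~\ref{lem:differentiability}(b) and Corollary~\ref{cor:tangent} with
$\sigma=0$, the function $\varphi_{u_g}[f]$ is negligible at $z$, where
$\zeta=(z,\nu)$. This contradicts \eqref{eq:not negligible}, and proves the claim.

\smallskip\noindent\textbf{Step 4.}
Cover $Z$ by finitely many compact subsets of diameter at most $1/L$. By
\eqref{eq:lipschitz}, each of them is a graph $\{(\Psi(\zeta),\zeta):\zeta\in Y\}$,
where $Y\subset M$ is compact and $\Psi\colon Y\to G_i$ is Lipschitz. We extend $\Psi$
to a Lipschitz map on $M$, and we show that $\Psi(Y)$ has measure zero.

By the theorems of Lebesgue and Rademacher, almost every $\zeta=(z,\nu)\in Y$ is a
density point of $Y$ at which $\Psi$ is differentiable. Fix such a point and set
$g\coloneqq\Psi(\zeta)$. Since $(u_g,\zeta)\in\cZ_j$, there is a unit vector
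$\sigma\in T_\zeta M$ such that $X_\sigma u_g$ is negligible at $z$. Since $\zeta$ is
a density point, there are $\zeta_k\in Y$ and $\delta_k\to0^+$ with
$(\zeta_k-\zeta)/\delta_k\to\sigma$, and then
\[
\frac{\Psi(\zeta_k)-\Psi(\zeta)}{\delta_k}\longrightarrow f\coloneqq d\Psi_\zeta(\sigma).
\]
By Lemma~\ref{lem:differentiability}(b) and Corollary~\ref{cor:tangent}, the function
$\varphi_{u_g}[f]+X_\sigma u_g$ is negligible at $z$. Therefore so is
$\varphi_{u_g}[f]$, and \eqref{eq:not negligible} gives $f=0$.

We have shown that $d\Psi$ has a nontrivial kernel almost everywhere in $Y$. Since
$\dim M=\dim G_i=2n$, the area formula \cite[Section~3.3]{EG15} yields
\[
|\Psi(Y)|\le\int_Y|\det d\Psi|=0.
\]
Hence the sets $A_i$ are null and $\cB_j$ has empty interior. This proves the
theorem.\qed

\end{document}
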